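# A short proof of the dissociation limit of H₂ in the random phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuy and Thicke showed that the energy of H₂ in the particle–hole random phase approximation (phRPA) tends to twice that of a hydrogen atom as the nuclei separate. We give a short, self-contained proof. At each fixed nonzero frequency, the phRPA integrand becomes additive by strong resolvent convergence. After one Lorentzian is subtracted, an elementary trace inequality allows dominated convergence. The proof uses no decay estimates for eigenfunctions or Green's functions. It also removes the Coulomb decay hypothesis on the potential and covers asymmetric wells.

## 1. Statement and background

### The model

We use the model of [1]. Let $v\in L^2(\mathbb R^3)+L^\infty_\varepsilon(\mathbb R^3)$ be real. This means that $v$ is the sum of an $L^2$ function and a function of arbitrarily small supremum norm. For $R\in\mathbb R^3$ put

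$$
T=-\tfrac12\Delta,\qquad h=T+v,\qquad h_R=T+v(\cdot-R)+v(\cdot+R).
$$

Assume that $\epsilon=\inf\sigma(h)<0$, and let $\phi$ be the positive normalized ground state of $h$. For large $|R|$, the operator $h_R$ also has a negative lowest eigenvalue $E_0$ (see Step 1 below). Let $\psi_0$ be its positive normalized ground state.

Let $v_c^{1/2}:L^2\to L^6$ be the Fourier multiplier $\sqrt{4\pi}/|k|$. For $u\in H^1$, let $B_u=u\,v_c^{1/2}$, where $u$ acts by multiplication. Since $H^1\subset L^3$, this is a bounded operator on $L^2$. For $\omega\ne0$ and Hilbert–Schmidt operators $X\ge0$, write

$$
f_\omega(\lambda)=\frac{\lambda}{\lambda^2+\omega^2},\qquad g(x)=x-\log(1+x),\qquad L(X)=\operatorname{tr}g(X).
$$

For real $\rho$, write

$$
D(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad J=D(\phi^2).
$$

The symmetrized response operators $-(v_c^{1/2})^*\widetilde\chi_0(i\omega)v_c^{1/2}$ of the atom and of the molecule are

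$$
K(\omega)=2B_\phi^*f_\omega(h-\epsilon)B_\phi,\qquad
K_R(\omega)=4B_{\psi_0}^*f_\omega(h_R-E_0)B_{\psi_0}.
$$

Both are nonnegative. Since $f_\omega(0)=0$, projecting out the ground state, as is sometimes done in [1], does not change them. The molecular energy is

$$
\mathcal E_R=\mathcal E^{\rm phRPA}(\mathrm H_2)=2E_0+D(\psi_0^2)-\frac1{4\pi}\int_{\mathbb R}L(K_R(\omega))\,d\omega .
$$

For $n\ge0$, define the energy of an atom with occupation $n$ by

$$
\mathcal A(n)=n\epsilon+\tfrac12n(n-1)J+c(n),\qquad
c(n)=-\frac1{4\pi}\int_{\mathbb R}L(nK(\omega))\,d\omega .
$$

In particular, $\mathcal A(1)=\epsilon+c(1)=\mathcal E^{\rm phRPA}(\mathrm H)$. The occupations of the two wells are

$$
n_1(R)=2\langle\phi(\cdot-R),\psi_0\rangle^2,\qquad n_2(R)=2\langle\phi(\cdot+R),\psi_0\rangle^2 .
$$

**Theorem.** *These energies are finite, and the following hold as $|R|\to\infty$.*

**(a)** *For every $v$ as above, $n_1+n_2\to2$ and $\mathcal E_R-\mathcal A(n_1)-\mathcal A(n_2)\to0$.*

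**(b)** *If the ground state is balanced, meaning that $n_1-n_2\to0$, then*

$$
\mathcal E^{\rm phRPA}(\mathrm H_2)\longrightarrow2\,\mathcal E^{\rm phRPA}(\mathrm H).
$$

*Balance is automatic when $v$ is even, in particular for $v(x)=-1/|x|$.*

Part (b) contains the dissociation theorem of Dupuy and Thicke. They list no symmetry hypothesis, but their description of the model [1, §3.2] includes the quoted assertion that $\psi_0$ is exponentially close to $(\phi(\cdot-R)+\phi(\cdot+R))/\sqrt2$. That assertion implies balance. Some such condition is necessary: Section 4 gives an asymmetric $v$ that satisfies their listed hypotheses and has a different limit. Part (a) gives the correct asymptotics in all cases.

### Earlier work

Fuchs, Niquet, Gonze and Burke [2] explained the correct RPA dissociation limit and the role of the lowest unoccupied orbital in it. Further analyses, including minimal-basis models, appear in [3, 4]. Mori-Sánchez, Cohen and Yang [5] related the limit to RPA atoms with fractional occupations.

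To my knowledge, the only previous mathematical proof for the continuum model is that of [1]. I take two ideas from it: using Hardy's inequality to obtain Hilbert–Schmidt bounds, and singling out the rank-one contribution of the first excited orbital. The qualitative double-well facts in Step 1 are classical (compare [6, 7]), and are proved here by a standard compactness method.

### What is new

The proof in [1] decomposes the energy and then needs error bounds that are both small in $R$ and integrable in $\omega$. Here these two requirements are separated. Convergence is proved only at fixed $\omega\neq0$, where every resolvent has norm at most $1/|\omega|$ and the closing gap causes no difficulty. Integrability comes from an inequality in which nothing has to be small. This replaces the main technical ingredients as follows.

| Ingredient of [1] | Replacement |
|---|---|
| Quoted exponential double-well asymptotics | A short compactness argument |
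| Sherman–Morrison formula, integral representation of the operator logarithm, residue calculation | The elementary inequality (5) |
| Decomposition of the projected response, almost-additivity estimate for operator logarithms | Additivity of $\operatorname{tr}X^m$ |
| Green's function locality, spatial cutoffs, Coulomb decay of $v$ | One resolvent identity |

Part (a), the weaker hypothesis on $v$, and the counterexample are by-products. Like the theorem of [1], ours asserts a limit without a rate.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, and $\|\cdot\|_p$ for the norm of the Schatten class $\mathfrak S_p$. Constants $C$ do not depend on $R$ or $\omega$. We use the following textbook facts.

* Multiplication by $v$ is compact from $H^2$ to $L^2$, and hence has $T$-bound zero. So $h$ and $h_R$ are self-adjoint on $H^2$, with essential spectrum $[0,\infty)$. Since $T$ is translation invariant, $h_R\ge-C$ and $\|u\|_{H^2}\le C(\|h_Ru\|+\|u\|)$ [8, §§X.2, XIII.4].
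* A lowest eigenvalue of such an operator is simple and has a positive eigenfunction [8, §XIII.12].
* Finite-rank operators are dense in $\mathfrak S_p$ for $1\le p<\infty$, and Hölder's inequality holds for Schatten norms [9, Ch. 2].

### Finiteness

Let $u\in H^1$ and $w\in L^2$ be real. The operator $B_uB_u^*$ has kernel $u(x)u(y)/|x-y|$. Hardy's inequality $\int u(y)^2|x-y|^{-2}dy\le4\|\nabla u\|^2$ gives

$$
\|B_u\|_4^4=\|B_uB_u^*\|_2^2\le4\|u\|^2\|\nabla u\|^2 .
$$

We therefore have

$$
\|B_u\|_4\le\|u\|_{H^1},\qquad \|B_u^*w\|^2=D(uw). \tag{1}
$$

Since $|f_\omega(\lambda)|\le(\lambda^2+\omega^2)^{-1/2}$, for any self-adjoint $A$ and any $\gamma>0$ we get

$$
\big\|B_u^*f_\omega(A)\mathbf 1_{[\gamma,\infty)}(A)B_u\big\|_2^2\le\frac{\|u\|_{H^1}^4}{\gamma^2+\omega^2}. \tag{2}
$$

On $[0,\infty)$ we have $0\le g(x)\le x^2/2$, so $0\le L(X)\le\frac12\|X\|_2^2$. The eigenvalues $\epsilon$ and $E_0$ are isolated and $f_\omega(0)=0$. Hence (2) shows that $c(n)$ and each $\mathcal E_R$ are finite. By dominated convergence, $c$ and $\mathcal A$ are continuous.

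### Distant translates

Let $\tau_Ru=u(\cdot-R)$. For a function $u$ and an operator $X$, put

$$
u_\pm=\tau_{\pm R}u,\qquad X_\pm=\tau_{\pm R}X\tau_{\mp R}.
$$

Thus $h_R=T+v_++v_-$ and $B_{u_\pm}=(B_u)_\pm$.

As $|R|\to\infty$, $\tau_R$ tends weakly to zero on both $L^2$ and $H^2$. Consequently, for fixed $u,u'\in L^2$, $w\in H^2$ and compact $X$,

$$
\langle u_\pm,u'_\mp\rangle\to0,\qquad \|v_\mp w_\pm\|\to0,\qquad \|X_\mp u_\pm\|\to0. \tag{3}
$$

For fixed $X,Y\in\mathfrak S_{2p}$ with $p=1$ or $2$, we also have

$$
\|X_\pm Y_\mp\|_p\to0. \tag{4}
$$

For rank-one operators, (4) is the first limit in (3). The general case follows by density and Hölder's inequality.

### Two properties of $L$

**Lemma 1.** *Let $X,Y,W_R\ge0$ be Hilbert–Schmidt, with $X,Y$ fixed and $W_R=X_++Y_-+o(1)$ in $\mathfrak S_2$. Then $L(W_R)\to L(X)+L(Y)$.*

*Proof.* For $m\ge2$, every mixed term in $(X_++Y_-)^m$ contains a factor $X_+Y_-$ or $Y_-X_+$. So Hölder's inequality and (4) give

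$$
\operatorname{tr}W_R^m\to\operatorname{tr}X^m+\operatorname{tr}Y^m .
$$

Let $M$ bound the Hilbert–Schmidt norms of $X$, $Y$ and $W_R$. The function $g(x)/x^2$ extends continuously to $[0,M]$, so for any $\eta>0$ some polynomial $P$ approximates it there within $\eta$. Then $|L(W)-\operatorname{tr}W^2P(W)|\le\eta M^2$ for $W=X,Y,W_R$. Let $|R|\to\infty$, and then $\eta\to0$. ∎

**Lemma 2.** *Let $S\ge0$ have rank at most one and trace $s$, and let $Y\ge0$ be Hilbert–Schmidt. Then*

$$
-\log(1+s)\le L(S+Y)-s\le\tfrac12\|Y\|_2^2. \tag{5}
$$

*Proof.* Since $g$ is nonnegative and increasing, $L(S+Y)\ge g(\|S+Y\|)\ge g(s)$. This is the lower bound.

Take an orthonormal eigenbasis $(e_j)$ of $S+Y$. The eigenvalues are $s_j+y_j$, where $s_j=\langle e_j,Se_j\rangle\ge0$ and $y_j=\langle e_j,Ye_j\rangle\ge0$. Since $g'\le1$,

$$
g(s_j+y_j)\le s_j+g(y_j)\le s_j+\tfrac12\|Ye_j\|^2.
$$

Summing over $j$ gives the upper bound. ∎

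## 3. Proof of the theorem

It suffices to show that every sequence with $|R|\to\infty$ has a subsequence along which (a) holds. We therefore pass to subsequences freely.

### Step 1. The two lowest orbitals

Fix $\mu\in(\epsilon,0)$ such that $\sigma(h)\cap(-\infty,\mu]=\{\epsilon\}$. By (3), the functions $\phi_\pm$ are asymptotically orthonormal, and

$$
(h_R-\epsilon)\phi_\pm=v_\mp\phi_\pm\to0 .
$$

By the min–max principle, $h_R$ has at least two eigenvalues below $\mu$ when $|R|$ is large.

Now let $u=u(R)$ be any real normalized eigenfunction of $h_R$ with eigenvalue $e=e(R)\le\mu$. Then $e$ is bounded, and $u$ is bounded in $H^2$. Along a subsequence,

$$
e\to e_*\le\mu,\qquad \tau_{-R}u\rightharpoonup w_1,\qquad \tau_Ru\rightharpoonup w_2\quad\text{weakly in }H^2 .
$$

The operator $G_e=-(T-e)^{-1}v$ is compact on $H^2$ and norm-continuous in $e<0$. The eigenvalue equation therefore gives

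$$
u=\tau_RG_e\tau_{-R}u+\tau_{-R}G_e\tau_Ru
=(G_{e_*}w_1)_++(G_{e_*}w_2)_-+o(1)\quad\text{in }H^2 .
$$

Translate by $\mp R$ and take weak limits. This gives $w_j=G_{e_*}w_j$, that is, $hw_j=e_*w_j$. Since $\|u\|=1$, the $w_j$ are not both zero. Hence $e_*=\epsilon$, and $u=a\phi_++b\phi_-+o(1)$ in $H^2$ for some $(a,b)\in\mathbb R^2$.

Orthonormal eigenfunctions give orthonormal vectors $(a,b)$, so there cannot be three of them. Thus, for large $|R|$, the spectrum of $h_R$ in $(-\infty,\mu]$ consists of exactly two simple eigenvalues $E_0<E_1$, and both tend to $\epsilon$. They are distinct because the ground state is simple. With a suitable sign for the second eigenfunction $\psi_1$, we have, in $H^2$,

$$
\psi_0=a\phi_++b\phi_-+o(1),\qquad \psi_1=b\phi_+-a\phi_-+o(1),\qquad a^2+b^2=1. \tag{6}
$$

In particular, $n_1\to2a^2$ and $n_2\to2b^2$. Put $B=B_\phi$. Since $u\mapsto B_u$ is linear, (1) gives

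$$
B_{\psi_0}=aB_++bB_-+o(1)\quad\text{in }\mathfrak S_4. \tag{7}
$$

### Step 2. The limit at a fixed frequency

Fix $\omega\ne0$, and put $F=f_\omega(h-\epsilon)$ and $F_R=f_\omega(h_R-E_0)$. Let $u\in L^2$, $z\in\{i\omega,-i\omega\}$ and $w=(h-\epsilon-z)^{-1}u\in H^2$. By (3),

$$
(h_R-E_0-z)w_\pm=u_\pm+(v_\mp+\epsilon-E_0)w_\pm=u_\pm+o(1).
$$

Apply $(h_R-E_0-z)^{-1}$, whose norm is at most $1/|\omega|$, and average over the two values of $z$. The average of $(\lambda-z)^{-1}$ is $f_\omega(\lambda)$, so

$$
F_Ru_\pm=(Fu)_\pm+o(1).
$$

It follows that $F_RX_\pm=(FX)_\pm+o(1)$ in $\mathfrak S_4$ for every finite-rank $X$. Since $\|F_R\|\le1/|\omega|$, this extends by density to $X=B$. By (7) and (4), we obtain in $\mathfrak S_2$

$$
\begin{aligned}
K_R(\omega)&=4(aB_++bB_-)^*\big(a(FB)_++b(FB)_-\big)+o(1)\\
&=2a^2K(\omega)_++2b^2K(\omega)_-+o(1).
\end{aligned}
$$

Lemma 1 now gives

$$
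L(K_R(\omega))\to L(2a^2K(\omega))+L(2b^2K(\omega))\qquad(\omega\ne0). \tag{8}
$$

### Step 3. Integration over the frequency

Let $\delta=E_1-E_0$, so that $\delta>0$ and $\delta\to0$. By the spectral theorem and Step 1, $K_R(\omega)=S+Y$, where

$$
S=4f_\omega(\delta)\,|B_{\psi_0}^*\psi_1\rangle\langle B_{\psi_0}^*\psi_1|,\qquad
Y=4B_{\psi_0}^*f_\omega(h_R-E_0)\mathbf 1_{(\mu,\infty)}(h_R)B_{\psi_0}.
$$

Both operators are nonnegative. Since $\mu-E_0\to\mu-\epsilon>0$, (2) gives $\|Y\|_2^2\le C/(1+\omega^2)$. By (1), the trace of $S$ is the Lorentzian

$$
s_R(\omega)=4D(\psi_0\psi_1)\frac{\delta}{\delta^2+\omega^2}\le\frac{C\delta}{\omega^2}.
$$

It tends to zero at each $\omega\ne0$, while $\frac1{4\pi}\int_{\mathbb R}s_R=D(\psi_0\psi_1)$. Lemma 2 gives

$$
|L(K_R(\omega))-s_R(\omega)|\le\log\Big(1+\frac C{\omega^2}\Big)+\frac C{1+\omega^2}.
$$

The right side is integrable on $\mathbb R$ and independent of $R$. Applying dominated convergence to $L(K_R)-s_R$, with the pointwise limit (8), we conclude that

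$$
\mathcal E_R=2\epsilon+D(\psi_0^2)-D(\psi_0\psi_1)+c(2a^2)+c(2b^2)+o(1). \tag{9}
$$

### Step 4. The two Coulomb terms

Let $\zeta=B^*\phi$, so that $\|\zeta\|^2=J$. By (6), (7) and (3),

$$
B_{\psi_0}^*\psi_0=a^2\zeta_++b^2\zeta_-+o(1),\qquad
B_{\psi_0}^*\psi_1=ab(\zeta_+-\zeta_-)+o(1).
$$

Taking squared norms and using (1) and (3), we get

$$
D(\psi_0^2)-D(\psi_0\psi_1)\to(a^2-b^2)^2J .
$$

Since $a^2+b^2=1$, we have $(a^2-b^2)^2=a^2(2a^2-1)+b^2(2b^2-1)$. So (9) becomes

$$
\mathcal E_R\to\mathcal A(2a^2)+\mathcal A(2b^2).
$$

As $\mathcal A$ is continuous, this proves (a).

If the ground state is balanced, then $n_1,n_2\to1$, which gives the limit in (b). If $v$ is even, then $h$ and $h_R$ commute with the reflection $x\mapsto-x$. Their positive ground states are therefore even, and $n_1=n_2$. ∎

## 4. Balance cannot be dropped

This section is not needed for the proof of the theorem. The decay hypothesis in [1] asks that, for every $r>0$, $v$ be the sum of an $L^2$ function supported in the ball of radius $r$ and a function bounded by $1/r$. The potential below satisfies it.

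**Proposition.** *There is a potential with $-1/|x|\le v\le0$ and $\epsilon<0$ such that, along a ray, $\mathcal E_R$ converges to a limit different from $2\mathcal A(1)$.*

*Proof.* Put $\alpha^+=1$ and $\alpha^-=\frac12$. For $Z>0$, let

$$
v(x)=-Z\alpha^\pm/|x|\quad\text{for }\pm x_3>0 .
$$

Then $\epsilon<0$, because $v\le-Z/(2|x|)$. Take $R=(0,0,t/2)$ and let $t\to\infty$.

*The ground state localizes in one well.* We have

$$
t\,v(\cdot\pm2R)\,\phi\to-Z\alpha^\pm\phi\quad\text{in }L^2.
$$

On $|x|\le t/2$ this follows by dominated convergence. On $|x|>t/2$ it follows from the standard bound $\phi(x)\le Ce^{-\kappa|x|}$ for some $\kappa>0$ [8, §XIII.11], together with the local integrability of $|x|^{-2}$.

Pairing $(h_R-\epsilon)\phi_\pm=v_\mp\phi_\pm$ with $t\psi_0$ now gives

$$
\big(t(E_0-\epsilon)+Z\alpha^\pm\big)\langle\phi_\pm,\psi_0\rangle\to0 .
$$

Multiply each of these two relations by $\langle\phi_\mp,\psi_0\rangle$ and subtract. Since $\alpha^+\ne\alpha^-$, we get $n_1n_2\to0$. Part (a) then gives $\mathcal E_R\to\mathcal A(2)+\mathcal A(0)=\mathcal A(2)$.

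*The limit differs from $2\mathcal A(1)$ for some $Z<1$.* Let $J_1,K_1,c_1$ denote the atomic quantities for $Z=1$. By dilation, $J=ZJ_1$, and $K(\omega)$ is unitarily equivalent to $Z^{-1}K_1(\omega/Z^2)$. Hence

$$
d(Z):=\mathcal A(2)-2\mathcal A(1)=ZJ_1+Z^2\big(c_1(2/Z)-2c_1(1/Z)\big).
$$

For $\operatorname{Re}z\ge0$, the formula $g(z)=\int_0^1 sz^2(1+sz)^{-1}ds$ gives $|g(z)|\le|z|^2/2$. By (2), $c_1$ therefore extends holomorphically to $\operatorname{Re}n>0$, with $|c_1(n)|\le C|n|^2$. So $d$ is real analytic on $(0,\infty)$, and $d(Z)=ZJ_1+O(1)$ as $Z\to\infty$. Since $J_1>0$, the function $d$ cannot vanish identically on $(0,1)$. Any $Z\in(0,1)$ with $d(Z)\neq0$ gives the required potential. ∎
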